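\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\Ham}{\mathfrak{H}}
\newcommand{\np}{\nabla_{\partial}}
\newcommand{\Dp}{\Delta_{\partial}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A Sharp Lower Bound for a Quasi-Local Energy]{A Sharp Lower Bound for the Alaee--Khuri--Yau Quasi-Local Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how negative the quasi-local energy of Alaee--Khuri--Yau can be once its topological hypotheses are dropped. For a surface of genus $\gen$ enclosing initial data of arbitrary topology which satisfy the dominant energy condition, the energy is at least $-\gen/2$ times the oscillation of the observer's null coordinate. The constant is optimal in every genus. Thus the admissibility condition on level sets is superfluous for spheres, and cannot be dropped in any positive genus. The homology assumption on the enclosed region is never needed. In the range where nonnegativity is proved, the energy of a single observer vanishes precisely for pp-waves, and vanishing in two null directions forces the data to arise from Minkowski space.
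\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Among the responses to Penrose's call \cite{Penrose} for a quasi-local notion of energy in general relativity, those based on a Hamilton--Jacobi analysis compare a surface in spacetime with an isometric copy in flat space. They include the energies of Brown--York \cite{BY}, Liu--Yau \cite{LY}, and Wang--Yau \cite{WY}. The associated positivity theorems, beginning with that of Shi--Tam \cite{ST}, impose convexity or admissibility conditions, and it is natural to ask which of these are really needed. Recent work on positivity for the Wang--Yau energy may be found in \cite{Chow,MY,ZAY}. In \cite{AKY}, Alaee--Khuri--Yau introduced an energy for null observers and proved its nonnegativity with the level set method of \cite{HKK,Stern}. Their theorem requires no convexity, but it has two topological hypotheses, one on the enclosed region and one on the observer. Here we remove the first, and find the optimal inequality that holds without the second. All manifolds are smooth and oriented.

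Let $(\Omega,g,k)$ be a compact connected 3-dimensional initial data set, with energy and momentum densities
\[
\mu=\tfrac12\left(R_g+(\Tr_g k)^2-|k|^2\right),\qquad J=\operatorname{div}_g\left(k-(\Tr_g k)g\right).
\]
Along $\partial\Omega$ let $\nu$ be the outer unit normal, $H$ the corresponding mean curvature, and $P=\Tr_{\partial\Omega}k$. The mean curvature vector is $\vec H=H\nu-P\mathbf n$, where $\mathbf n$ is the future timelike unit normal. We call $(\Omega,g,k)$ a \emph{fill-in} of a component $\Sigma$ of $\partial\Omega$ if
\begin{itemize}
\item the dominant energy condition $\mu\geq|J|$ holds;
\item $H>|P|$ on $\Sigma$, that is, $\vec H$ is spacelike and outward pointing;
\item on each other boundary component, either $H+P\geq0$ or $H-P\geq 0$.
\end{itemize}
The other components, if any, will be called \emph{inner}; they may be future or past apparent horizons. The topology of $\Omega$ is unrestricted.

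Let $\sigma$ be the metric of $\Sigma$, with gradient $\np$ and Laplacian $\Dp$. For $u\in C^\infty(\Sigma)$ set $w_\varepsilon=\sqrt{|\np u|^2+\varepsilon^2}$. An orthonormal frame $\{e_3,e_4\}$ of the normal bundle, with $e_4$ future timelike, has connection 1-form $\alpha_{e_3}=\langle\nabla_{(\cdot)}e_3,e_4\rangle$ and Hamiltonian density
\[
\mathcal H^\varepsilon(e_3,u)=w_\varepsilon\langle\vec H,e_3\rangle+\alpha_{e_3}(\np u).
\]
Let $\{\bar e_3,\bar e_4\}$ be the frame with $\langle\vec H,\bar e_3\rangle>0$ and $w_\varepsilon\langle\vec H,\bar e_4\rangle=-\Dp u$, and put
\[
\Ham(u)=\lim_{\varepsilon\to0}\int_\Sigma\mathcal H^\varepsilon(\bar e_3,u)\,dA .
\]
By a \emph{reference} we mean an isometric embedding $\iota:(\Sigma,\sigma)\hookrightarrow\R^{3,1}$ whose image has spacelike mean curvature vector and bounds a compact spacelike hypersurface $\hat\Omega$. Quantities computed from $\hat\Omega$ carry a hat. For a unit vector $\mathbf a\in\R^3$ let $u_a=\iota^*(-\mathbf t+a_i\mathbf x^i)$. The quasi-local energy of \cite{AKY} is
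\begin{equation}\label{energy}
E(\Sigma,\iota,u_a)=\frac1{8\pi}\left(\hat\Ham(u_a)-\Ham(u_a)\right).
\end{equation}

For a regular value $s$ of $u_a$, let $n(s)$ be the number of components of $u_a^{-1}(s)$, and let $\hat\Sigma_s=\hat\Omega\cap\{-\mathbf t+a_i\mathbf x^i=s\}$. The pair $(\iota,u_a)$ is \emph{admissible} if $\chi(\hat\Sigma_s)=n(s)$ for all such $s$. According to \cite[Theorem 1.1]{AKY}, the energy of an admissible pair is nonnegative when $\partial\Omega=\Sigma$ and $H_2(\Omega;\mathbb Z)=0$, and if it vanishes for every $\mathbf a$ then the surface comes from Minkowski space. A variant without the homology assumption is noted there, in which the required inequality between Euler characteristics is taken as a hypothesis. Our main result is the following, where $\osc u_a=\max u_a-\min u_a$.

\begin{theorem}\label{thm1}
Let $\Sigma$ be a closed connected surface of genus $\gen$ with a fill-in $(\Omega,g,k)$. Let $\iota$ be any reference, and let $|\mathbf a|=1$.
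\begin{enumerate}
\item The energy satisfies
\begin{equation}\label{main}
E(\Sigma,\iota,u_a)\geq-\frac14\int_\R\left(n(s)-\chi(\hat\Sigma_s)\right)ds\geq-\frac{\gen}{2}\osc u_a .
\end{equation}
\item We have $E(\Sigma,\iota,u_a)\geq0$ in each of the following cases:
\begin{enumerate}
\item $\Sigma$ is a sphere;
\item $(\iota,u_a)$ is admissible;
\item $\iota$ extends to a continuous map $\Omega\to\hat\Omega$.
\end{enumerate}
\item In each of these cases, $E(\Sigma,\iota,u_a)=0$ if and only if $\partial\Omega=\Sigma$ and $(\Omega,g,k)$ is a spacelike hypersurface of a pp-wave whose phase restricts to $u_a$ on $\Sigma$.
\item If the energy vanishes for two distinct unit vectors, each covered by (2), then $\iota$ extends to an isometric immersion of $(\Omega,g)$ into $\R^{3,1}$ with second fundamental form $k$.
\end{enumerate}
\end{theorem}

Here a \emph{pp-wave} is a Lorentzian 4-manifold, possibly with boundary, together with a function $u$ called the \emph{phase}. The gradient $K$ of $u$ is required to be parallel and future null, and the curvature must satisfy $R(X,Y)=0$ for $X,Y\perp K$. Locally the metric is $du\,dv+F(u,x)du^2+|dx|^2$ with $x\in\R^2$.

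\begin{remark}
A boundary component with $H>|P|$ qualifies as an inner component. Hence if a disconnected surface with outward spacelike mean curvature vector bounds $\Omega$, the theorem applies to each of its components separately.
\end{remark}

Case (c) covers every observer, in any genus, when $\Omega$ is obtained topologically from $\hat\Omega$ by taking connected sums with closed manifolds and deleting interior regions. The number two in (4) cannot be lowered; see Remark \ref{ppexample}. The appearance of pp-waves parallels the results of Szabados \cite{Szabados} for the Dougan--Mason mass, Hirsch--Zhang \cite{HZ} for the ADM mass, and Chow \cite{Chow} for the Wang--Yau mass.

Composing $\iota$ with a boost along $\mathbf a$ multiplies both $u_a$ and $E$ by an arbitrary positive constant, so the meaningful quantity to estimate is $E/\osc u_a$. In view of (2) one might expect this ratio always to be nonnegative. That is false in every positive genus, and in fact \eqref{main} is sharp.

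\begin{theorem}\label{thm2}
Let $\gen\geq1$ and $c<\gen/2$. There are a fill-in $(\Omega,g,k)$ of $\Sigma=\partial\Omega$, with $\Omega$ a handlebody of genus $\gen$ and $\mu>|J|$, a reference $\iota$, and a unit vector $\mathbf a$ such that
\[
E(\Sigma,\iota,u_a)<-c\,\osc u_a .
\]
For each $\gen\geq 1$ there is also such a handlebody with $k=0$ and $E(\Sigma,\iota,u_a)<0$. All of these data are spacelike hypersurfaces in spacetimes satisfying the dominant energy condition.
\end{theorem}

These examples meet every hypothesis of \cite[Theorem 1.1]{AKY} except for the condition $\chi(\hat\Sigma_s)=n(s)$. Their references are not contained in a time slice, and we make no claim about the best constant within that smaller class.

Section \ref{sec2} collects the properties of the surface Hamiltonian that will be used, and Section \ref{sec3} describes the topology of the reference level sets. The inequalities of Theorem \ref{thm1} are proved in Section \ref{sec4}, and its rigidity statements in Section \ref{sec5}. The examples are built in Section \ref{sec6}.

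\section{The Surface Hamiltonian}
\label{sec2}

Apart from the continuity statement in Lemma \ref{cont}, this section recasts material from \cite[Sections 4 and 5]{AKY} in the generality needed later. Assume that $H>|P|$ on $\Sigma$. The frames with $\langle\vec H,e_3\rangle>0$ are
\[
e_3=(\cosh f)\nu+(\sinh f)\mathbf n,\qquad e_4=(\sinh f)\nu+(\cosh f)\mathbf n,
\]
and in terms of the angle $f$,
\begin{equation}\label{density}
\mathcal H^\varepsilon(e_3,u)=w_\varepsilon(H\cosh f+P\sinh f)-k(\np u,\nu)-\np u\cdot\np f .
\end{equation}
The integral of \eqref{density} is convex in $f$, with Euler--Lagrange equation
\begin{equation}\label{EL}
w_\varepsilon(H\sinh f+P\cosh f)=-\Dp u .
\end{equation}
It is therefore minimized by $\bar e_3$, whose angle is
\[
\bar f=-\tanh^{-1}\frac PH-\sinh^{-1}\frac{\Dp u}{|\vec H|w_\varepsilon}.
\]
Where $\np u\neq0$, these formulas make sense for $\varepsilon=0$ as well.

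\begin{lemma}\label{cont}
For every $u\in C^\infty(\Sigma)$ the limit defining $\Ham(u)$ exists, and
\[
\Ham(u)=\int_{\{\np u\neq0\}}\mathcal H^0(\bar e_3,u)\,dA .
\]
Moreover, $\Ham(u)$ is continuous with respect to smooth convergence of $(g,k,u)$.
\end{lemma}

\begin{proof}
We have
\[
\np u\cdot\np\sinh^{-1}\frac{\Dp u}{|\vec H|w_\varepsilon}
=\frac{\np u\cdot\np\Dp u-(\Dp u)\np u\cdot\np\log(|\vec H|w_\varepsilon)}{\sqrt{|\vec H|^2w_\varepsilon^2+(\Dp u)^2}},
\]
and $|\np u\cdot\np\log w_\varepsilon|\leq|\np^2u|$. Consequently
\[
|\mathcal H^\varepsilon(\bar e_3,u)|\leq C\left(\varepsilon+|\np u|+|\np^2u|+|\np^3u|\right),
\]
with $C$ locally uniform in $(g,k)$. At almost every critical point of $u$ the second and third derivatives vanish too. Extend $\mathcal H^0$ by zero over the critical set. Then the densities converge boundedly almost everywhere, both as $\varepsilon\to0$ and along a convergent sequence of data. Dominated convergence gives the two assertions.
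\end{proof}

A function $u$ on $\Omega$ is \emph{spacetime harmonic} if $\overline\nabla^2u:=\nabla^2u+k|\nabla u|$ has zero trace. We write $\Sigma_s=u^{-1}(s)$. The next result is \cite[Proposition 3.1]{AHK}; see also \cite[Proposition 2.1]{AKY}.

\begin{proposition}\label{levelset}
If $u\in C^{2,\varsigma}(\Omega)$, $0<\varsigma<1$, is spacetime harmonic on a compact initial data set, then
\begin{multline*}
\int_{\partial\Omega}\left(H|\nabla u|+P\nu(u)-k(\np u,\nu)\right)dA
-\int_{\{\np u\neq0\}}\np u\cdot\np\sinh^{-1}\frac{\nu(u)}{|\np u|}\,dA\\
\leq2\pi\int_\R\chi(\Sigma_s)\,ds-\mathcal B(u),
\end{multline*}
where
\[
\mathcal B(u)=\int_{\{\nabla u\neq0\}}\left(\frac{|\overline\nabla^2u|^2}{2|\nabla u|}+\mu|\nabla u|+J(\nabla u)\right)dV .
\]
\end{proposition}

Suppose in addition that $u$ is smooth on $\Sigma$ and constant on each other boundary component. Compare $\bar e_3$ with the frame of angle $f=\sinh^{-1}(\nu(u)/w_\varepsilon)$. For this frame \eqref{density} is bounded independently of $\varepsilon$, and its integral tends to the contribution of $\Sigma$ in Proposition \ref{levelset}. Hence
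\begin{equation}\label{basic}
\Ham(u|_\Sigma)+\int_{\partial\Omega\setminus\Sigma}\left(H|\nabla u|+P\nu(u)\right)dA+\mathcal B(u)\leq2\pi\int_\R\chi(\Sigma_s)\,ds .
\end{equation}

Call a smooth function $u$ on $\Omega$ a \emph{phase function} if $\nabla u$ vanishes nowhere and $\overline\nabla^2u=0$. Equivalently, $K=\nabla u+|\nabla u|\mathbf n$ is a nonzero parallel section of $T\Omega\oplus\R\mathbf n$ for the spacetime connection determined by $(g,k)$. Tracing over the boundary gives
\begin{equation}\label{trace}
\Dp u=-H\nu(u)-P|\nabla u| .
\end{equation}
The phase of a pp-wave restricts to a phase function on any spacelike hypersurface. Its level sets there are flat by the Gauss equation, since their second fundamental form in spacetime is proportional to the null vector $K$.

In particular this applies to $\hat u=(-\mathbf t+a_i\mathbf x^i)|_{\hat\Omega}$. At a maximum point of $\hat u$ we have $\hat\nu(\hat u)=|\nabla\hat u|$, so \eqref{trace} yields $\hat H+\hat P\geq0$ there. Since $\Sigma$ is connected and $\hat H^2>\hat P^2$, every reference satisfies $\hat H>|\hat P|$. Note also that $u_a$ is nonconstant, because $\hat u$ has no interior extremum.

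\begin{lemma}\label{GB}
Suppose that $\partial\Omega=\Sigma$, that $H>|P|$, and that $u$ is a phase function with flat level sets. Then $\Ham(u|_\Sigma)=2\pi\int_\R\chi(\Sigma_s)\,ds$. In particular, for every reference,
\begin{equation}\label{refH}
\hat\Ham(u_a)=2\pi\int_\R\chi(\hat\Sigma_s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Work where $\np u\neq0$, with $\varepsilon=0$. By \eqref{EL} and \eqref{trace}, $\sinh\bar f=\nu(u)/|\np u|$. Let $\{e_1,e_2\}$ be an orthonormal frame of $\Sigma$ with $e_2=\np u/|\np u|$. Then $K=|\np u|(e_2+\bar e_4)$, and so
\[
\mathcal H^0(\bar e_3,u)=|\np u|\langle\nabla_{e_1}\bar e_3,e_1\rangle+\langle\nabla_{e_2}\bar e_3,K\rangle .
\]
The last term vanishes, as $K$ is parallel and orthogonal to $\bar e_3$. The outer conormal of $\Sigma_s$ and $\bar e_3$ are unit vectors orthogonal to $e_1$ and $K$, with positive inner product, so they differ by a multiple of $K$. Thus $\langle\nabla_{e_1}\bar e_3,e_1\rangle$ is the geodesic curvature of $\partial\Sigma_s$ in $\Sigma_s$. Now apply Lemma \ref{cont}, the coarea formula, and Gauss--Bonnet.
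\end{proof}

\section{Topology of the Reference Level Sets}
\label{sec3}

Equation \eqref{trace} strongly restricts the level sets of a phase function. The argument is a Lorentzian form of the Morse theory of height functions on mean convex domains; compare \cite{LM}.

\begin{lemma}\label{morse}
Suppose that $\partial\Omega=\Sigma$ is connected of genus $\gen$, that $H>|P|$, and that $u$ is a phase function. Let $s$ be a regular value of $u|_\Sigma$, whose preimage in $\Sigma$ has $n(s)$ components.
\begin{enumerate}
\item $\Omega$ is a handlebody. It is homotopy equivalent, relative to $\Sigma_s$, to a space obtained from $\Sigma_s$ by attaching cells of dimension at most one.
\item $\Sigma_s$ has no closed components, and $0\leq n(s)-\chi(\Sigma_s)\leq2\gen$.
\item $\chi(\Sigma_s)$ depends only on $\sigma$, $u|_\Sigma$, and $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a critical point of $u|_\Sigma$ we have $|\nabla u|=|\nu(u)|\neq0$, so \eqref{trace} gives
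\begin{equation}\label{sign}
\nu(u)\,\Dp u=-(H\pm P)\nu(u)^2<0 .
\end{equation}
Perturb $u$ slightly in $C^2$, away from $\Sigma_s$, so that $u|_\Sigma$ becomes a Morse function. The level set $\Sigma_s$ is unchanged, $\nabla u$ still has no zeros, and $\nu(u)\Dp u<0$ still holds at the critical points of $u|_\Sigma$.

By Morse theory on manifolds with boundary (see \cite{Laudenbach}), the sublevel sets of $u$ change only at critical points of $u|_\Sigma$ with $\nu(u)<0$. At such a point a handle is attached, whose index is that of $u|_\Sigma$. Since $\Dp u>0$ there, the index is $0$ or $1$. The same holds for $-u$. Hence $\Omega$ is built from $0$- and $1$-handles, and each of $\{u\geq s\}$ and $\{u\leq s\}$ is built from a collar of $\Sigma_s$ in the same way. This proves (1).

It follows that the homology of $\Sigma_s$ injects into that of $\Omega$. So $\Sigma_s$ has no closed components, and $b_1(\Sigma_s)\leq\gen$. A component with $j\geq1$ boundary circles has $\chi=1-b_1$ and $j\leq b_1+1$, whence $0\leq j-\chi\leq2b_1$. Summing over components gives (2).

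Finally, counting cells shows that
\[
\chi(\Sigma_s)=1-\gen-\sum(-1)^{\operatorname{ind}(p)},
\]
where the sum is over the critical points $p$ of $u|_\Sigma$ at which $(u-s)\Dp u>0$. Given two data sets with the same $\sigma$ and $u|_\Sigma$, we may use the same perturbation of $u|_\Sigma$ for both. This proves (3).
\end{proof}

Applied to $\hat\Omega$, part (2) shows that \emph{on a sphere every reference is admissible for every $\mathbf a$}. In higher genus, the reference level sets still maximize the Euler characteristic in the following sense.

\begin{lemma}\label{compare}
Let $s$ be a regular value of $u_a$, and let $S$ be a compact oriented surface with no closed components. If a continuous map $S\to\hat\Omega$ restricts to a homeomorphism $\partial S\to\partial\hat\Sigma_s$, then $\chi(S)\leq\chi(\hat\Sigma_s)$.
\end{lemma}

\begin{proof}
Cap off the boundary circles of $S$ and $\hat\Sigma_s$ with discs, obtaining closed surfaces $F$ and $\hat F$ with components $F_i$ and $\hat F_j$. Lemma \ref{morse}(1) provides a map $\Phi:F\to Y$, where $Y$ is $\hat F$ with cells of dimension at most one attached. It sends caps homeomorphically to caps, and the rest of $F$ into the complement of the open caps.

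The coefficient of $[\hat F_j]$ in $\Phi_*[F_i]\in H_2(Y)=H_2(\hat F)$ can be read off at the center of any cap of $\hat F_j$. It is $\pm1$ if that cap comes from $F_i$, and $0$ otherwise. Hence all caps of $\hat F_j$ come from a single component $F_{i(j)}$. Every $F_i$ has a cap, so $b_0(F)\leq b_0(\hat F)$.

The restriction $H^1(Y;\R)\to H^1(\hat F;\R)$ is onto. If $\omega\in H^1(Y;\R)$ is nonzero on $\hat F_j$, choose $\omega'$ which vanishes on the other components of $\hat F$ and has $(\omega\cup\omega')[\hat F_j]\neq0$. Then $(\Phi^*\omega\cup\Phi^*\omega')[F_{i(j)}]\neq0$, so $\Phi^*\omega\neq0$. Therefore $b_1(F)\geq b_1(\hat F)$. We conclude that $\chi(F)\leq\chi(\hat F)$, and the two surfaces have the same number of caps.
\end{proof}

\section{Proof of the Lower Bound and Nonnegativity}
\label{sec4}

Closed components of a level set do no harm in \eqref{basic} unless they are spheres. To exclude spheres, we adapt the generalized exterior regions and the boundary conditions of Hirsch--Kazaras--Khuri \cite[Proposition 2.1 and Lemma 5.1]{HKK}. The double cover argument below is theirs. We apply it to the number of nonseparating spheres rather than to a Betti number, which makes it unnecessary to know the topology of the horizons.

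The following existence theorem is due to Andersson--Metzger \cite{AM} and Eichmair \cite[Theorem 3.1]{Eichmair}. Suppose that the boundary of a compact connected initial data set $(M,g,k)$ is divided into nonempty unions of components $\partial_\pm M$, with $H\pm P>0$ on $\partial_\pm M$. Then there is a region $W$, containing $\partial_-M$ and disjoint from $\partial_+M$, whose frontier is a smooth closed embedded interior surface with $H+P=0$ for the normal pointing out of $W$. Moreover, by \cite{Eichmair}, the frontier is a $C$-almost minimizing boundary with $C$ depending only on $\sup|k|$.

\begin{proposition}\label{exterior}
Given a fill-in $\Omega$ of $\Sigma$, there is a fill-in $\Omega'$ of $\Sigma$ in which every embedded interior sphere separates, together with a map $\Omega'\to\Omega$ which preserves $(g,k)$ and is the identity near $\Sigma$. Either $\Omega'=\Omega$, or $\Omega'$ has an inner boundary component.
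\end{proposition}

\begin{proof}
Let $\ell(\Omega)$ be the largest number of disjoint interior spheres with connected complement. By uniqueness of the prime decomposition \cite[Chapter 3]{Hempel}, this is the number of $S^1\times S^2$ summands. If $\ell(\Omega)=0$, take $\Omega'=\Omega$. Otherwise write $\Omega=\Omega_1\#(S^1\times S^2)$ and pass to the double cover
\[
M=\Omega_1\#\Omega_1\#(S^1\times S^2),\qquad \ell(M)=2\ell(\Omega)-1 .
\]
Its boundary contains two copies $\Sigma^\pm$ of $\Sigma$. Divide the boundary components so that $\Sigma^\pm\subset\partial_\pm M$ and $H\pm P\geq0$ on $\partial_\pm M$.

These barriers are only weak, so we approximate. Attach exterior geodesic collars $\partial M\times[0,t_0]$, extending $g$ and $k$ smoothly. The leaves $\partial_\pm M\times\{t\}$ satisfy $H\pm P\geq-Ct$. Choose uniformly bounded smooth functions $\psi_j$ which tend to zero uniformly on $M$, and satisfy $\pm\psi_j>Ct$ on $\partial_\pm M\times\{t\}$ for $0\le t\le t_0$. For $k_j=k+\psi_jg$ every leaf is a strict barrier. The existence theorem gives regions $W_j$ in the enlarged manifold, and comparison with the leaves shows that their frontiers lie in $M$.

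By compactness and regularity for almost minimizing boundaries \cite[Appendix A]{Eichmair}, a subsequence of the frontiers converges in $C^{1,\varsigma}$ to the embedded frontier $S\subset M$ of a region $W$. The limit satisfies $H+P=0$ weakly for the data $(g,k)$, and so is smooth. By the strong maximum principle, a component of $S$ which touches $\partial M$ is a component of $\partial M$, and it cannot be $\Sigma^\pm$.

Cut $M$ along the interior components of $S$, and let $M^\pm$ be the connected pieces containing $\Sigma^\pm$. They are distinct, since one lies inside $W$ and the other outside. Each is a fill-in of $\Sigma$ with at least one new inner boundary component. Systems of spheres with connected complement in $M^+$ and in $M^-$ together form such a system in $M$. Hence
\[
\ell(M^+)+\ell(M^-)\leq2\ell(\Omega)-1,
\]
and one of the two pieces has smaller $\ell$ than $\Omega$. Induction completes the proof.
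\end{proof}

\begin{lemma}\label{floating}
There is a spacetime harmonic function $u\in C^{2,\varsigma}(\Omega')$ with $u=u_a$ on $\Sigma$ and with the following properties. On each inner component, $u$ is constant, $H|\nabla u|+P\nu(u)\geq0$, and $\nabla u$ has a zero. For almost every $s$, no component of $\Sigma_s$ is a sphere.
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_l$ be the inner components. For $c$ in the cube $[\min u_a,\max u_a]^l$, let $u^c$ be the spacetime harmonic function equal to $u_a$ on $\Sigma$ and to $c_i$ on $S_i$; it exists by \cite[Section 4.1]{HKK}. Solutions, and differences of solutions, satisfy linear elliptic equations with bounded coefficients and no zeroth order term. Thus the maximum principle and the Hopf lemma apply, and $u^c$ depends continuously on $c$ in $C^1$.

Set $F_i(c)=\min_{S_i}\nu(u^c)$ if $H+P\geq0$ on $S_i$, and $F_i(c)=\max_{S_i}\nu(u^c)$ otherwise. By the maximum principle, $F_i\geq0$ on the face $c_i=\max u_a$ and $F_i\leq0$ on the opposite face. The Poincar\'e--Miranda theorem gives a common zero $c$ of the $F_i$, and we let $u=u^c$. On each $S_i$ the gradient then has a zero, and $H|\nabla u|+P\nu(u)=(H\pm P)|\nabla u|\geq0$.

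Almost every $s$ differs from the $c_i$ and is a regular value of $u$ and of $u_a$; for Sard's theorem in this regularity see \cite[Section 3]{HKK}. Suppose that such a level set has a spherical component. It separates $\Omega'$, and $u$ is nonconstant on the side which does not contain $\Sigma$. The maximum or minimum of $u$ on that side differs from $s$, and so is attained at every point of some $S_i$. By the Hopf lemma $\nabla u$ has no zero on $S_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}: Parts (1) and (2)]
Apply \eqref{basic} on $\Omega'$ to the function of Lemma \ref{floating}. Together with \eqref{refH} this gives
\begin{equation}\label{master}
8\pi E(\Sigma,\iota,u_a)\geq\mathcal B(u)+2\pi\int_\R\left(\chi(\hat\Sigma_s)-\chi(\Sigma_s)\right)ds,
\end{equation}
and $\mathcal B(u)\geq0$ by the dominant energy condition. For almost every $s$, the closed components of $\Sigma_s$ have $\chi\leq0$. There are at most $n(s)$ other components, each with $\chi\leq1$. Hence $\chi(\Sigma_s)\leq n(s)$, which is the first inequality in \eqref{main}. The second follows from Lemma \ref{morse}(2).

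In cases (a) and (b) we have $\chi(\hat\Sigma_s)=n(s)\geq\chi(\Sigma_s)$. In case (c), apply Lemma \ref{compare} to the union of the components of $\Sigma_s$ with boundary, using the map $\Omega'\to\Omega\to\hat\Omega$. Again $\chi(\hat\Sigma_s)\geq\chi(\Sigma_s)$. Thus in all three cases
\begin{equation}\label{nonneg}
8\pi E(\Sigma,\iota,u_a)\geq\mathcal B(u)\geq0 .
\end{equation}
This proves (2).
\end{proof}

\section{Proof of Rigidity}
\label{sec5}

For a single observer we use the Killing development, as in \cite{HZ}. A second observer makes the data flat, and it then remains to identify the boundary with the given reference.

\begin{proof}[Proof of Theorem \ref{thm1}: Part (3)]
Suppose that the energy vanishes. By \eqref{nonneg}, on the nonempty open subset of $\Omega'$ where $\nabla u\neq0$ we have
\begin{equation}\label{equality}
\overline\nabla^2u=0,\qquad \mu|\nabla u|+J(\nabla u)=0 .
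\end{equation}
There $|\nabla\log|\nabla u||\leq|k|$, so this subset is also closed. Hence $\nabla u$ has no zeros, and $u$ is smooth by elliptic regularity. By Lemma \ref{floating} there is no inner boundary, and Proposition \ref{exterior} then shows that $\Omega'=\Omega$. Thus $\partial\Omega=\Sigma$, and $u$ is a phase function on $\Omega$.

Equip $\R\times\Omega$ with the Lorentzian metric $2\,du\,dv+g$, where $v$ is the coordinate on $\R$. The Killing field $K=\partial_v$ is null and is the gradient of $u$, so it is parallel. It has lapse $|\nabla u|$ and shift $\nabla u$. The slices of constant $v$ therefore have second fundamental form $-\nabla^2u/|\nabla u|=k$.

Let $\{e_1,e_2\}$ be an orthonormal frame of a level set of $u$ in such a slice. The curvature tensor vanishes whenever one of its arguments is $K$. It follows that $\mathrm{Ric}(X,Y)=\sum_iR(e_i,X,Y,e_i)$, and that the Einstein tensor satisfies
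\[
\mu|\nabla u|+J(\nabla u)=G(\mathbf n,K)=R(e_1,e_2,e_2,e_1)|\nabla u| .
\]
So $R(e_1,e_2,e_2,e_1)=0$. Furthermore, \eqref{equality} and $\mu\geq|J|$ force $J(e_i)=0$. Since $J(e_i)=\mathrm{Ric}(\mathbf n,e_i)$, we obtain $R(e_1,e_2,e_i,\mathbf n)=0$ for $i=1,2$. As $\{e_1,e_2,K,\mathbf n\}$ is a basis, $R(e_1,e_2)=0$, and the development is a pp-wave with phase $u$.

Conversely, suppose that $\partial\Omega=\Sigma$ and that $\Omega$ lies in a pp-wave whose phase $u$ restricts to $u_a$. Lemma \ref{GB} applies to both $\Omega$ and $\hat\Omega$, and Lemma \ref{morse}(3) gives $\chi(\Sigma_s)=\chi(\hat\Sigma_s)$. Hence the energy is zero.
\end{proof}

\begin{remark}\label{ppexample}
Let $F=\lambda(1-|x|^2-u^2)$ with $\lambda>0$ small. The pp-wave $du\,dv+Fdu^2+|dx|^2$ has Einstein tensor $2\lambda\,du^2$. The region $\{v=u,\ F\geq0\}$ is a fill-in of the unit round sphere with $\mu>0$, and $u$ restricts to a height function on the sphere. By (3), the energy with respect to the standard embedding vanishes in that direction. So one direction does not suffice in (4).
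\end{remark}

\begin{proof}[Proof of Theorem \ref{thm1}: Part (4)]
By the proof of (3), $\partial\Omega=\Sigma$, and $u_a,u_b$ extend to phase functions on $\Omega$, denoted by the same letters. Let $K_a,K_b$ be the associated parallel null vectors. If $K_b=\lambda K_a$, then $\lambda>0$ and $u_b-\lambda u_a$ is constant. This would put $\iota(\Sigma)$ in a timelike hyperplane, which contains no closed spacelike surface. Hence $c=-\langle K_a,K_b\rangle$ is a positive constant.

For $X,Y\in T\Omega$, the curvature $R(X,Y)$ of $T\Omega\oplus\R\mathbf n$ annihilates the Lorentzian plane spanned by $K_a$ and $K_b$. It also vanishes on the orthogonal plane, by the pp-wave condition and the symmetries of the curvature tensor. So the Gauss--Codazzi equations of Minkowski space hold, and the universal cover of $\Omega$ admits an isometric immersion $\Psi$ into $\R^{3,1}$ with second fundamental form $k$.

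We claim that $c$ is determined by the boundary data. If $X^\perp$ is the component of $X$ orthogonal to $K_a$ and $K_b$, then
\[
|X|^2=-\frac2c\,du_a(X)\,du_b(X)+|X^\perp|^2 .
\]
The vector field $Z=K_a/|\nabla u_a|-K_b/|\nabla u_b|$ is tangent to $\Omega$, and satisfies $Z^\perp=0$ and $Z(u_a)>0$. It points outward at a maximum of $u_a$ and inward at a minimum, so it is tangent to $\Sigma$ somewhere. Therefore
\[
c=\max\left\{-2\,du_a(X)\,du_b(X):X\in T\Sigma,\ |X|=1\right\}.
\]
The same reasoning applies to $\hat\Omega$, and thus $c=1-\mathbf a\cdot\mathbf b$. We may then normalize $\Psi$ so that it pulls back $-\mathbf t+a_i\mathbf x^i$ and $-\mathbf t+b_i\mathbf x^i$ to $u_a$ and $u_b$. In a suitable Lorentz frame, $\Psi$ and $\iota$ now share the time coordinate $t=-(u_a+u_b)/\sqrt{2c}$ and the spatial coordinate $z=(u_a-u_b)/\sqrt{2c}$.

By Lemma \ref{morse}, $\Omega$ is a handlebody, so the boundary $\tilde\Sigma$ of its universal cover is connected. Project $\Psi|_{\tilde\Sigma}$ and the lift of $\iota$ to $\{t=0\}=\R^3$. This gives two isometric immersions of $\check\sigma=\sigma+dt^2$ with the same height function $z$. Let $e,\hat e$ be their unit normals, pointing out of the projected hypersurfaces, and let $A,\hat A$ be their second fundamental forms. In Minkowski space $e$ is an outward spacelike normal to the surface, so $\Tr_\sigma A=\langle\vec H,e\rangle>0$. Likewise $\Tr_\sigma\hat A>0$. Moreover
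\[
e(z)A=-\nabla^2_{\check\sigma}z=\hat e(z)\hat A,\qquad e(z)^2=1-|dz|_{\check\sigma}^2=\hat e(z)^2 .
\]
Where $|dz|_{\check\sigma}<1$ this gives $A=\pm\hat A$, and the traces fix the sign. So $A=\hat A$ on the closure of that set. On the remaining open set both surfaces are vertical cylinders, and $A-\hat A$ is invariant under the gradient flow of $z$. Since $z$ is bounded, each flow line leaves this open set in finite time. Hence $A=\hat A$ everywhere.

By Bonnet's theorem, after composing $\Psi$ with an isometry of $\R^3$ we have $\Psi=\iota$ and $e=\hat e$ along $\tilde\Sigma$. Each deck transformation acts on $\Psi$ through an isometry of $\R^{3,1}$. This isometry preserves $t$, and fixes $\iota(\Sigma)$ and $\hat e$ pointwise, so it is the identity. Thus $\Psi$ descends to $\Omega$.
\end{proof}

\section{Surfaces of Negative Energy}
\label{sec6}

We now prove Theorem \ref{thm2}. The surface consists of two flat sheets joined by $\gen+1$ conformally long tubes. In Minkowski space it bounds a thin slab pierced by $\gen$ holes, so that most reference level sets have Euler characteristic $1-\gen$. In the physical fill-in the sheets bound separate bodies, and every tube is solid. Each of the $\gen+1$ level curves then bounds its own disc, which accounts for a difference of $2\gen$.

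Fix $\eta\in(0,\frac1{20}]$. Let $D$ be the flat unit disc with polar coordinates $(\rho,\theta)$, and set
\[
h=\sqrt{2-(1+\eta)\rho^2+\eta\rho^4}.
\]
Then $1\leq h^2\leq2$ and $hh_\rho=-(1+\eta-2\eta\rho^2)\rho$, so that
\begin{equation}\label{hprop}
h(1)=1,\qquad h_\rho(1)=\eta-1,\qquad 8\eta\rho^2\leq h_\rho^2\leq4 .
\end{equation}
The first lemma fills in the tubes. Primes denote derivatives in $\xi$.

\begin{lemma}\label{tube}
Let $r(\xi)>0$ satisfy $r''\leq(1+\eta/2)r$ on an interval $I$. Let $\tau(\xi)$ be supported in the interior of $\{|r'|=r\}$, with $0\leq\tau\leq1-17\eta$ and $|\tau'|\leq\eta$. Then the data
\[
g=r^2\left(h^2d\xi^2+d\rho^2+\rho^2d\theta^2\right),\qquad k=-\tau\frac{\nabla^2\xi}{|\nabla\xi|}
\]
on $I\times D$ satisfy $\mu>|J|$. On $I\times\partial D$ the induced metric is $r^2(d\xi^2+d\theta^2)$, and
\begin{equation}\label{tubedensity}
H=\frac\eta r,\qquad P=0,\qquad \mathcal H^0(\bar e_3,\xi)\,dA=\left(\eta+(1-\eta)\tau\right)d\xi\,d\theta .
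\end{equation}
\end{lemma}

\begin{proof}
Put $y=r'/r$ and
\[
q=-\tfrac12\Delta_Dh^2-\frac{2r''}r=2\eta-8\eta\rho^2+2\left(1-\frac{r''}r\right).
\]
In the orthonormal frame $\{e_\xi,e_\rho,e_\theta\}$, the nonzero components of $k_1=-\nabla^2\xi/|\nabla\xi|$ are
\[
k_1(e_\xi,e_\xi)=-k_1(e_\rho,e_\rho)=-k_1(e_\theta,e_\theta)=\frac y{rh},\qquad k_1(e_\xi,e_\rho)=\frac{h_\rho}{rh}.
\]
A direct computation gives
\begin{align*}
\tfrac12r^2h^2R_g&=-h\Delta_Dh-2y'-y^2=q+y^2+h_\rho^2,\\
r^2h^2\operatorname{div}_g\left(k_1-(\Tr_gk_1)g\right)&=\left(2y'+2y^2+h_\rho^2+h\Delta_Dh\right)e_\xi=-q\,e_\xi .
\end{align*}
For $k=\tau k_1$ it follows that
\[
r^2h^2\mu=q+(1-\tau^2)(y^2+h_\rho^2),\qquad r^2h^2J=(2y\tau'-\tau q)e_\xi+\tau'h_\rho e_\rho .
\]
Off the support of $\tau$ we have $J=0$, and $r^2h^2\mu\geq\eta$ by \eqref{hprop}. On the support, $y^2=1$ and $|q|\leq6\eta$, so
\[
r^2h^2(\mu-|J|)\geq(1-\tau^2)-2|q|-4|\tau'|\geq\eta .
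\]
On the boundary, $rH=1+h_\rho(1)$, $P=0$, and $\Dp\xi=0$. Hence $\bar e_3=\nu$, and \eqref{tubedensity} follows from \eqref{density}.
\end{proof}

When $r=e^{\pm\xi}$ up to a constant factor, the metric of Lemma \ref{tube} is the cone
\[
g_1=h^2dr^2+r^2(d\rho^2+\rho^2d\theta^2),
\]
which has $R>0$, $H>0$, and a flat punctured plane as its boundary. We next join several such cones, by a deformation in the spirit of Gromov--Lawson \cite{GL} that keeps the boundary metric fixed. Choose distinct points $p_1=0,p_2,\dots,p_\gen$ in $\R^2=\partial\R^3_+$.

\begin{lemma}\label{junction}
There is a metric on $\R^3_+\setminus\{p_1,\dots,p_\gen\}$ with $R>0$ and $H>0$ which induces $|dx|^2$ on the boundary. Near each $p_i$ it is isometric to $g_1$, with $x=p_i+re^{\mathrm i\theta}$ on the boundary, and near infinity it is isometric to $g_1$ with $x=re^{\mathrm i\theta}$.
\end{lemma}

\begin{proof}
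Use polar coordinates about a boundary point, identifying the hemisphere with $D$ by stereographic projection. For $0\le t\le1$ set
\[
g_t=e^{2\psi}dr^2+r^2e^{2\phi}(d\rho^2+\rho^2d\theta^2),\qquad \psi=t\log h,\quad\phi=(1-t)\log\frac2{1+\rho^2}.
\]
Then $g_0$ is Euclidean, $g_1$ is the cone above, and each $g_t$ induces $|dx|^2$ on the boundary. We have
\[
\tfrac12r^2e^{2\phi}R_{g_t}=-\Delta_D(\phi+\psi)-|\nabla_D\psi|^2-e^{2(\phi-\psi)},\qquad rH_{g_t}=t\eta .
\]
The first expression is concave in $t$, vanishes at $t=0$, and is positive at $t=1$. Therefore $r^2R_{g_t}\geq c_0t$ and $rH_{g_t}\geq c_0t$ for some $c_0>0$.

Begin with the cone centered at $p_1$, denoted $g$, and modify it near each other point $p_i$ in three steps. In Fermi coordinates about $p_i$ write $g=g_0+\beta$, where $\beta$ vanishes along the boundary. In the scale invariant norm $|\cdot|+r|\partial\cdot|+r^2|\partial^2\cdot|$ we have $\beta=O(r)$ and $g_t-g_0=O(t)$. The quantities $r^2R$ and $rH$ are smooth functions of the corresponding 2-jets, and vanish at $g_0$. Hence for small $r$ and $t$,
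\[
r^2R_{g_t+\beta}=r^2R_g+r^2R_{g_t}+O(rt),\qquad rH_{g_t+\beta}=rH_g+rH_{g_t}+O(rt).
\]
Both are positive for $r\leq r_0$, where $r_0$ is small and independent of $t$.

First replace $g$ by $g+\varphi(g_{t_0}-g_0)$, where $\varphi$ is a cutoff equal to $1$ for $r\leq r_0$ and $0$ for $r\geq2r_0$. For small $t_0>0$, positivity holds on the transition annulus as well. Second, cut off $\beta$ for $r$ below a much smaller scale $r_1$. This changes $r^2R$ and $rH$ by $O(r_1)$, which is harmless if $r_1\ll t_0$, and the metric now equals $g_{t_0}$ near $p_i$. Third, within this region let $t$ increase from $t_0$ to $1$ as $r$ decreases, as a sufficiently slowly varying function of $\log r$. The formula for $H$ is unaffected, and the error in $r^2R$ is arbitrarily small. None of the steps alters the boundary metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write the Minkowski metric as $|dx|^2+du\,dv$, with $x\in\R^2$, $u=-\mathbf t+\mathbf x^3$, and $v=\mathbf t+\mathbf x^3$. Take $\mathbf a=(0,0,1)$. The construction depends on a large parameter $T$, and constants $C$ may depend on $\eta$ and $\gen$ but not on $T$.

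\smallskip
\emph{Step 1: Two profiles.} We choose smooth positive even functions $r_\pm(\xi)$ and numbers $\xi_\pm>0$, such that $r_\pm=e^{\pm|\xi|}$ for $|\xi|\geq\xi_\pm$ and
\begin{equation}\label{profiles}
r_+<r_+''\leq(1+\eta/2)r_+\quad\text{for }|\xi|<\xi_+,\qquad r_-''<r_-\quad\text{for }|\xi|<\xi_- .
\end{equation}
They are specified through $y=r'/r$.

For $r_+$, take a smooth even function $\gamma$ with $0<\gamma\leq\eta/2$ on $(-\xi_+,\xi_+)$ and $\gamma=0$ elsewhere, which equals $\eta/2$ on a long interval about $0$. Solve $y'=1+\kappa\gamma-y^2$ with $y(0)=0$. Then $y(\xi_+)<1$ for $\kappa=0$, and $y(\xi_+)>1$ for $\kappa=1$. Choose $\kappa\in(0,1)$ with $y(\xi_+)=1$.

For $r_-$, let $y=-\zeta(\xi/\xi_-)$ with $\xi_-\leq\frac14$. Here $\zeta$ is smooth, odd, and concave on $[0,\infty)$, with $\zeta'>0$ on $(-1,1)$ and $\zeta=1$ on $[1,\infty)$. On $[0,\xi_-]$ the function $|y|$ is increasing and $\xi\leq\xi_-|y|$, so there
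\begin{equation}\label{rim}
r_-(0)^2-r_-^2\leq r_-^2\left(e^{2\xi|y|}-1\right)\leq3\xi|y|r_-^2\leq(r_-')^2 .
\end{equation}

For either profile, $m=r^2-(r')^2$ satisfies $m'=2r'(r-r'')\leq0$ on $[0,\infty)$, and vanishes for $\xi\geq\xi_\pm$. Let $c_\pm=\int_0^\infty m\,d\xi>0$. Since $r_-\leq1$ we have $c_-\leq\xi_-$. Define $T$ and $v_0$ by
\[
v_0=e^{-2T}c_+=e^{2T}c_- .
\]
Keeping $r_+$ fixed and letting $\xi_-\to0$, we obtain $T\to\infty$ and $v_0\to0$.

\smallskip
\emph{Step 2: The surface.} Fix a smooth superharmonic function $U_0$ on $\R^2\setminus\{p_i\}$ which equals $\log|x-p_i|$ near $p_i$ and $-\log|x|$ near infinity. It is obtained by truncating these functions concavely from above, at a common very negative level. Fix $L$ so large that $U_0$ and the metric of Lemma \ref{junction} have their model forms for $|x-p_i|\leq e^{1-L}$ and $|x|\geq e^{L-1}$. Let
\[
\mathcal D_0=\{|x|\leq e^L,\ |x-p_i|\geq e^{-L}\text{ for all }i\}.
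\]
Let $\Sigma$ be the union of the two sheets $(u,v)=\pm(T+U_0(x),v_0)$, $x\in\mathcal D_0$, and the $\gen+1$ tubes
\[
x=p+r(\xi)e^{\mathrm i\theta},\qquad u=\xi,\qquad v=\int_0^\xi m,\qquad|\xi|\leq T-L .
\]
For the $\gen$ \emph{necks} we take $p=p_i$ and $r=e^{-T}r_+$, and for the \emph{rim} we take $p=0$ and $r=e^Tr_-$. From now on $m=r^2-(r')^2$ refers to the rescaled profile. By the choice of $v_0$ the pieces fit together smoothly. The induced metric is $|dx|^2$ on the sheets and $r^2(d\xi^2+d\theta^2)$ on the tubes.

The surface projects onto a closed disc with $\gen$ holes, $\mathcal D\subset\R^2$. It is the union of two graphs $(u,v)=\pm(U,V)$ over $\mathcal D$, where $U$ and $V$ are positive in the interior and vanish on the boundary. Hence it is embedded and has genus $\gen$.

\smallskip
\emph{Step 3: A spacelike hypersurface.} Define $b$ by $e^{2b}=V/U$. On a tube this ratio is the mean value $\bar m$ of $m$ over $[0,\xi]$, a smooth positive even function of $\xi$. Since $r''(0)\neq0$, smooth even functions of $\xi$ are smooth functions of $r$ near $\xi=0$. So $b$ is smooth on $\mathcal D$, and $UV$, which equals $\xi^2\bar m$ on the tubes, is a smooth defining function for $\mathcal D$. Thus
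\[
\hat\Omega=\left\{(x,u,v)=(x,ze^{-b},ze^b):x\in\mathcal D,\ z^2\leq UV\right\}
\]
is a compact embedded hypersurface with boundary $\Sigma$. Its metric is $|dx|^2+dz^2-z^2db^2$, so it is spacelike provided that
\begin{equation}\label{spacelike}
UV|db|^2<1 .
\end{equation}

This is trivial on $\partial\mathcal D$. On $\mathcal D_0$ it reads $v_0|dU_0|^2<4(T+U_0)$, which holds for large $T$. On a tube with $\xi>0$ it reads $(\bar m-m)^2<4\bar m(r')^2$. As $0\leq m\leq\bar m$, it suffices there to show that $\bar m-m<4(r')^2$. Now
\[
\bar m-m\leq m(0)-m=r(0)^2-r^2+(r')^2 .
\]
The right side is at most $(r')^2$ on the necks. By \eqref{rim} it is at most $2(r')^2$ on the rim for $\xi\leq\xi_-$. On the rest of the rim we need $v_0<4\xi e^{2(T-\xi)}$. This has just been shown at $\xi=\xi_-$, it is clear at $\xi=T$, and it follows in between because the right side is log-concave. Hence \eqref{spacelike} holds.

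\smallskip
\emph{Step 4: The mean curvature vector.} For a spacelike surface in Minkowski space,
\[
|\vec H|^2=|\Dp x|^2+\Dp u\,\Dp v .
\]
On the tubes this equals $r^{-4}(r''-r)^2$, which is positive for $|\xi|<\xi_\pm$ by \eqref{profiles}. The rest of $\Sigma$ lies over a compact smooth domain $\Pi$ in the interior of $\mathcal D$, on which $V=v_0$ and $|\vec H|^2=0$. A small perturbation corrects this.

On the whole upper graph we have $\Dp U\leq0$ and $\Dp V\leq0$, because $U_0$ is superharmonic and $m'\leq0$. Take $w$ compactly supported in the interior of $\mathcal D$, with $w=-|x|^2$ near $\Pi$. Replace $(U,V)$ in both graphs by
\[
U_\lambda=U+\lambda\Lambda w,\qquad V_\lambda=V+\lambda w .
\]
On $\Pi$ the induced metric is $\sigma_\lambda=|dx|^2+\lambda\,dU\,dw+O(\lambda^2)$. Therefore on $\Pi$, at $\lambda=0$,
\[
\partial_\lambda\left(\Delta_{\sigma_\lambda}V_\lambda\right)=-4,\qquad\partial_\lambda\left(\Delta_{\sigma_\lambda}U_\lambda\right)=-4\Lambda+O(1),
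\]
where the last term is independent of $\Lambda$. With $T$ fixed, choose $\Lambda$ so that both derivatives are negative. They remain negative on a neighborhood of $\Pi$ for all small $\lambda$. For small $\lambda>0$ both Laplacians are then negative on this neighborhood, and so $|\vec H|^2>0$ there. Elsewhere $|\vec H|^2>0$ persists by continuity, as does \eqref{spacelike}. We thus have references $\iota_\lambda$ for $(\Sigma,\sigma_\lambda)$, which converge smoothly to the surface of Step 2 as $\lambda\to0$.

Let $\lambda$ be small, depending on $T$. Then $|\osc u_a-2T|\leq C$. For regular $s\neq0$ the level set $\hat\Sigma_s$ is diffeomorphic to $\{U_\lambda\geq|s|\}$. This is a disc with $\gen$ holes when $|s|<T-L-1$. For larger $|s|$ it lies in the fixed compact set $\mathcal D_1=\{U_0\geq-L-2\}$. By Gauss--Bonnet and the coarea formula in the plane, these larger values contribute at most $2\int_{\mathcal D_1}|\partial^2U_\lambda|\,dx\leq C$ to \eqref{refH}. Hence
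\begin{equation}\label{upper}
\hat\Ham(u_a)\leq4\pi(1-\gen)T+C .
\end{equation}

\smallskip
\emph{Step 5: The fill-in.} First let $\lambda=0$. Take two copies of the manifold of Lemma \ref{junction}, with $k=0$. Truncate the conical ends at $r=e^{-L}$ near each $p_i$, and at $r=e^L$ near infinity. Join the copies by $\gen+1$ solid tubes $[L-T,T-L]\times D$, carrying the data of Lemma \ref{tube} for the neck and rim profiles. Choose $\tau$ supported in $\{\xi_\pm<|\xi|<T-L\}$, and equal to $1-17\eta$ outside a set of length at most $C$. Near their ends the tubes coincide with the cone $g_1$, so the resulting data are smooth. We obtain a handlebody $\Omega$ with $\mu>|J|$, whose boundary is isometric to $\Sigma$ and has $H>|P|$.

By Lemma \ref{cont}, $\Ham$ is the integral of a local density which involves only derivatives of $u$. The contribution of the two sheets is therefore independent of $T$. The tubes are handled by \eqref{tubedensity}, and we find
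\begin{equation}\label{lower}
\Ham(u_a)\geq4\pi(\gen+1)(1-17\eta)T-C .
\end{equation}
For $\lambda>0$, add to $g$ an extension of $\sigma_\lambda-\sigma_0$ which tends smoothly to zero with $\lambda$. For small $\lambda$ this is a fill-in of $(\Sigma,\sigma_\lambda)$ with $\mu>|J|$, and \eqref{lower} persists by Lemma \ref{cont}. Combining \eqref{upper} and \eqref{lower} gives
\[
\frac{E(\Sigma,\iota_\lambda,u_a)}{\osc u_a}\leq-\frac\gen2+\frac{17}4(\gen+1)\eta+\frac CT .
\]
The first assertion follows by choosing $\eta$ small, then $T$ large, then $\lambda$ small. If instead $\tau=0$, then $k=0$ and \eqref{tubedensity} yields
\[
8\pi E(\Sigma,\iota_\lambda,u_a)\leq4\pi\left(1-\gen-(\gen+1)\eta\right)T+C,
\]
which is negative for large $T$.

\smallskip
\emph{Step 6: The spacetime.} Extend the data slightly past $\Sigma$, and consider the metric $-dt^2+g+2tk+t^2Q$ for a symmetric 2-tensor $Q$. At $t=0$, the spatial part of the Einstein tensor is $Q-(\Tr_gQ)g$ plus terms independent of $Q$. We may therefore choose $Q$ so that this spatial part equals $\mu^{-1}J\otimes J$. Then $G=\mu^{-1}(\mu\,dt+J)^2$ at $t=0$. Since $\mu>|J|$, this tensor is positive on all pairs of nonzero future causal vectors. By compactness, the dominant energy condition holds on a neighborhood of $\Omega$.
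\end{proof}

\end{document}
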